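\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tor}{Tor}

\title[Polynomial rings over perfect rings]{A short proof of the Fuchs--Olberding theorem on polynomial rings over perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs and Olberding introduced the $n$-subperfect rings as a non-noetherian version of the Cohen--Macaulay rings. They proved that a semilocal zero-dimensional ring $R$ is perfect exactly when $R[X_1,\dots,X_n]$ is $n$-subperfect. We give a short proof of their theorem, with all four of its equivalent conditions, that needs no unmixedness theorem beyond Macaulay's for polynomials over a field. The argument shows more generally that a flat algebra $A$ over a perfect ring with radical $J$ is $n$-subperfect if and only if $A/JA$ is.
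\end{abstract}

\maketitle

\section{Introduction}

The theory of Cohen--Macaulay rings grew out of Macaulay's unmixedness theorem. One form of it says that a polynomial ring over a field, taken modulo a regular sequence, has an artinian ring of quotients. Fuchs and Olberding \cite{FO} obtained a non-noetherian theory by asking only that such rings of quotients be perfect in the sense of Bass \cite{Ba}. If in addition the maximal regular sequences have length $n$, they call the ring \emph{$n$-subperfect}. Their main theorem on polynomial rings \cite[Theorem 6.2]{FO} is the counterpart of Macaulay's theorem in this setting, and it is the subject of the present note.

The substantial part of that theorem asserts that $S=R[X_1,\dots,X_n]$ is $n$-subperfect whenever $R$ is perfect. The proof in \cite{FO} treats separately the three properties that make the ring of quotients of $S/I$ perfect, where $I$ is generated by a regular sequence. Dimension zero is imported from another paper, Olberding's work on unmixedness over zero-dimensional rings. Finiteness of the spectrum is obtained from a theorem of Ohm and Pendleton, and T-nilpotency from Bj\"ork's theorem on descending chains. The other implications use a result of Arapovi\'c, a faithful flatness argument, and a construction of polynomials whose exponents are powers of $2$. Another approach to unmixedness is to write the coefficient ring as a directed union of artinian subrings, as Sayanagi \cite{Sa} does for certain power series rings. This leaves T-nilpotency to be handled separately.

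Our strategy is to compare $S$ directly with the noetherian ring $S/JS$, where $J$ is the radical of $R$. Every $R$-module is built up from submodules of $R/J$, and $R/J$ itself embeds in $R$. Consequently, reduction modulo $J$ neither creates nor destroys zero-divisors in a flat $R$-algebra. This one observation replaces the tools listed above, and it also determines the lengths of the maximal regular sequences. The results are as follows.

\smallskip
$\bullet$ If $A$ is flat over a perfect ring with radical $J$, then a sequence is regular in $A$ exactly when it is regular in $A/JA$, and $A$ is $n$-subperfect exactly when $A/JA$ is (Theorem~\ref{transfer}).

$\bullet$ The four conditions of \cite[Theorem 6.2]{FO} are equivalent (Theorem~\ref{main}).

$\bullet$ For an arbitrary ring $R$, a Veronese subring of $R[X_1,\dots,X_n]$ is $n$-subperfect exactly when $R$ is perfect (Corollary~\ref{veronese}). This recovers \cite[Theorem 8.3]{FO} without the theorem on direct summands used there.
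\smallskip

No result of \cite{FO} is used in the proofs. Apart from Bass's description of perfect rings, Theorem~\ref{main} relies only on the textbook facts that make up its special case where $R$ is a field. We do not reprove Olberding's unmixedness theorem, which also covers coefficient rings that are not perfect.

The model for our key step, Lemma~\ref{key}, is Grothendieck's lemma on flat local maps of noetherian rings: a non-unit that is regular on the closed fibre is regular, and the factor ring is again flat \cite[Theorem 22.5 and its Corollary]{Ma}. Over an artinian base this is proved by a familiar induction on length, for which we substitute Zorn's lemma. A related result of Chwe and Neggers \cite{CN} says that over a local perfect ring, linearly independent subsets of free modules extend to bases.

\section{Definitions and Notations}

Rings are commutative with identity, and the coefficient ring $R$ is non-zero. An element is \emph{regular} if multiplication by it is injective, and $Q(A)$ is the localization of a ring $A$ at its regular elements. A sequence $f_1,\dots,f_t$ in $A$, possibly empty, is \emph{regular} if each $f_i$ is regular in $A/(f_1,\dots,f_{i-1})A$ and $(f_1,\dots,f_t)A\neq A$.

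An ideal is \emph{T-nilpotent} if every sequence $a_1,a_2,\dots$ of its elements has $a_1\cdots a_k=0$ for some $k$. By Bass \cite[Theorem P]{Ba}, a commutative ring is \emph{perfect} if and only if it is semilocal and zero-dimensional and its nilradical is T-nilpotent. We use this as the definition. Recall that a semilocal zero-dimensional ring $R$ is a finite product of local rings. Its nilradical $J$ equals its Jacobson radical and will be called its \emph{radical}; the ring $R/J$ is a finite product of fields.

Following \cite{FO}, we call $A$ \emph{subperfect} if $Q(A)$ is perfect, and \emph{$n$-subperfect} if the following two conditions hold:

\smallskip
(S1) $A/I$ is subperfect for every ideal $I$ generated by a regular sequence;

(S2) every regular sequence has length at most $n$ and extends to one of length $n$.
\smallskip

\noindent Condition (S2) is the requirement that maximal regular sequences have length $n$, in the explicit form given to it in \cite[Section 3]{FO}.

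The first lemma collects known facts about T-nilpotency, with proofs. Part (a) goes back to Bass, and part (b) is the usual K\"onig's lemma argument. The first assertion of (c) also appears in \cite[Lemma 2.4]{Zh}.

\begin{lemma}\label{Tnil}
Let $J$ be a T-nilpotent ideal of a ring $R$.

{\rm (a)} Every non-zero $R$-module has a non-zero element annihilated by $J$.

{\rm (b)} If $I_1,I_2,\dots$ are finitely generated ideals contained in $J$, then $I_1\cdots I_k=0$ for some $k$.

{\rm (c)} For every $R$-algebra $A$, the ideal $JA$ is T-nilpotent, and $A$ is perfect if and only if $A/JA$ is perfect.
\end{lemma}

\begin{proof}
(a) Otherwise, starting from any $x\ne0$, we could successively choose $a_1,a_2,\ldots\in J$ with $a_1\cdots a_kx\neq0$ for all $k$.

(b) Suppose not. We choose $a_j\in I_j$ recursively so that
\[
a_1\cdots a_j\,I_{j+1}\cdots I_k\neq0\qquad\text{for all }k>j.
\]
For $j=0$ this is our supposition. Given $a_1,\dots,a_{j-1}$, one of the finitely many generators of $I_j$ serves as $a_j$. Indeed, if each of them failed for some $k$, the largest of these $k$ would give $a_1\cdots a_{j-1}I_j\cdots I_k=0$. Thus no product $a_1\cdots a_j$ vanishes, a contradiction.

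(c) Each element of $JA$ lies in $IA$ for a finitely generated ideal $I\subseteq J$, so $JA$ is T-nilpotent by (b). In particular, $JA$ lies in the nilradical $N$ of $A$. Hence $A$ and $A/JA$ have the same spectrum, and $N/JA$ is the nilradical of $A/JA$. If $N$ is T-nilpotent, so is $N/JA$. If $N/JA$ is T-nilpotent, any sequence in $N$ can be cut into consecutive finite blocks whose products lie in $JA$, and some initial product of these blocks is $0$.
\end{proof}

We need three classical facts about (noetherian) Cohen--Macaulay rings; see Bruns--Herzog \cite[Theorem 1.2.5 and Section 2.1]{BH}.

\smallskip
(M1) In a Cohen--Macaulay ring, an ideal generated by a regular sequence has no embedded primes.

(M2) In a Cohen--Macaulay ring, every maximal regular sequence within a proper ideal has length equal to the height of that ideal.

(M3) If $K$ is a field, then $K[X_1,\dots,X_n]$ is Cohen--Macaulay and its maximal ideals have height $n$. Both properties are local, so the same holds if $K$ is a finite product of fields.
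\smallskip

\begin{lemma}\label{CM}
A Cohen--Macaulay ring $B$ whose maximal ideals all have height $n$ is $n$-subperfect.
\end{lemma}

\begin{proof}
Let $I$ be generated by a regular sequence. By (M1), the noetherian ring $Q(B/I)$ is zero-dimensional, so it is artinian and therefore perfect. For (S2), apply (M2) to a maximal ideal containing $I$.
\end{proof}

\section{Basic Properties of Flat Algebras}

Throughout this section, $R$ is a perfect ring with radical $J$. For an $R$-algebra $A$ we write $\overline A=A/JA$, and $\overline f$ for the image of $f\in A$ in $\overline A$.

\begin{lemma}\label{key}
Let $A$ be a flat $R$-algebra and $f\in A$. Then $f$ is regular in $A$ if and only if $\overline f$ is regular in $\overline A$. In this case $A/fA$ is flat over $R$.
\end{lemma}

\begin{proof}
Call an $R$-module $M$ \emph{good} if multiplication by $f$ is injective on $M\otimes_RA$. The functor $-\otimes_RA$ is exact and preserves unions of chains. Hence submodules, extensions, and unions of chains of good modules are good. The first assertion of the lemma says that $R$ is good if and only if $R/J$ is good.

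Suppose $R$ is good. By Lemma~\ref{Tnil}(a), each local factor of $R$ contains a non-zero element annihilated by $J$. The sum of these elements has annihilator exactly $J$. So $R/J$ embeds in $R$ and is good.

Suppose $R/J$ is good, and let $M$ be any $R$-module. By Zorn's lemma, $M$ has a maximal good submodule $N$. If $N\ne M$, then Lemma~\ref{Tnil}(a) gives a non-zero cyclic submodule $N'/N$ of $M/N$ annihilated by $J$. As $R/J$ is a finite product of fields, $N'/N$ is isomorphic to an ideal of $R/J$, so it is good. Then $N'$ is good, contrary to the choice of $N$. Thus every $R$-module is good, and in particular $R$ is.

In this case $0\to A\xrightarrow{f}A\to A/fA\to0$ is a flat resolution over $R$. Therefore
\[
\Tor_1^R(M,A/fA)\cong\ker\bigl(M\otimes_RA\xrightarrow{f}M\otimes_RA\bigr)=0
\]
for every $M$, and $A/fA$ is flat.
\end{proof}

Since flatness is inherited by $A/fA$, the lemma can be iterated.

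\begin{theorem}\label{transfer}
Let $A$ be a flat $R$-algebra and $n\geq0$.

{\rm (i)} A sequence $f_1,\dots,f_t$ is regular in $A$ if and only if $\overline f_1,\dots,\overline f_t$ is regular in $\overline A$.

{\rm (ii)} $A$ is $n$-subperfect if and only if $\overline A$ is $n$-subperfect.
\end{theorem}

\begin{proof}
(i) Put $C_i=A/(f_1,\dots,f_i)A$, so that $\overline C_i=\overline A/(\overline f_1,\dots,\overline f_i)\overline A$. Starting from $C_0=A$, apply Lemma~\ref{key} repeatedly: if $C_{i-1}$ is flat, then $f_i$ is regular in $C_{i-1}$ exactly when $\overline f_i$ is regular in $\overline C_{i-1}$, and then $C_i$ is flat. Moreover, $C_t\neq0$ if and only if $\overline C_t\ne0$, because $JC_t$ is a nil ideal. This proves (i), and shows that $C_t$ is flat when the sequence is regular.

(ii) Every element of $\overline A$ lifts to $A$. So by (i), condition (S2) holds for $A$ if and only if it holds for $\overline A$. For (S1), let $f_1,\dots,f_t$ be regular and put $C=C_t$. By Lemma~\ref{key}, the set of regular elements of $C$ maps onto the set of regular elements of $\overline C$. Since localization commutes with passing to factor rings,
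\[
Q(C)/JQ(C)\cong Q(\overline C).
\]
By Lemma~\ref{Tnil}(c), $Q(C)$ is perfect if and only if $Q(\overline C)$ is. As every regular sequence of $\overline A$ comes from one of $A$, condition (S1) holds for both rings or for neither.
\end{proof}

\section{Polynomial Rings}

The theorem of Fuchs and Olberding now follows.

\begin{theorem}[{\cite[Theorem 6.2]{FO}}]\label{main}
For a semilocal zero-dimensional ring $R$ with radical $J$, and the polynomial ring $S=R[X_1,\dots,X_n]$, these conditions are equivalent:
\begin{enumerate}
\item $R$ is perfect.
\item $S$ is subperfect.
\item $S$ is $n$-subperfect.
\item Whenever $I_1,I_2,\dots$ are finitely generated ideals contained in $J$, some product $I_1\cdots I_k$ is $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the hypothesis on $R$, condition (1) means that $J$ is T-nilpotent.

(1) $\Rightarrow$ (3) The ring $S$ is free over $R$, and $S/JS=(R/J)[X_1,\dots,X_n]$ is $n$-subperfect by (M3) and Lemma~\ref{CM}. Apply Theorem~\ref{transfer}(ii).

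(3) $\Rightarrow$ (2) Take the empty sequence in (S1).

(2) $\Rightarrow$ (1) The inclusions $R\subseteq S\subseteq Q(S)$ place $J$ inside the nilradical of $Q(S)$, which is T-nilpotent.

(1) $\Rightarrow$ (4) This is Lemma~\ref{Tnil}(b).

(4) $\Rightarrow$ (1) Take the $I_i$ to be principal.
\end{proof}

\section{Examples}

Theorem~\ref{transfer} turns Cohen--Macaulay algebras over fields into $n$-subperfect algebras over perfect rings. We illustrate this with the \emph{Veronese subrings} of $R[X_1,\dots,X_n]$, the $R$-subalgebras generated by all monomials of a fixed degree $d\geq1$. Here $R$ is arbitrary, so the case $d=1$ shows that the equivalence of (1) and (3) in Theorem~\ref{main} needs no hypothesis on $R$.

\begin{corollary}[{\cite[Theorem 8.3]{FO}}]\label{veronese}
A Veronese subring $T$ of $S=R[X_1,\dots,X_n]$ is $n$-subperfect if and only if $R$ is perfect.
\end{corollary}

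\begin{proof}
Let $R$ be perfect with radical $J$. The ring $T$ is $R$-free on the monomials of degree divisible by $d$, and $T/JT$ is a finite product of Veronese rings over fields. Each factor is an affine domain of dimension $n$, so its maximal ideals have height $n$. It is also the ring of a normal affine semigroup over a field, and all such rings are Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. Lemma~\ref{CM} and Theorem~\ref{transfer} show that $T$ is $n$-subperfect.

For the converse we follow \cite{FO}. The sequence $X_1^d,\dots,X_n^d$ is regular in $S$, and $T$ is a direct summand of $S$ as a $T$-module, so the sequence is regular in $T$. By (S2) it cannot be extended, so every regular element of $C=T/(X_1^d,\dots,X_n^d)T$ is a unit. By (S1), $C=Q(C)$ is perfect, and hence so is its homomorphic image $R$.
\end{proof}

\begin{example}
Flatness cannot be omitted from Theorem~\ref{transfer}. Let $K$ be a field, $R=K[Y]/(Y^2)$, and $A=R[X]/(XY)$. Then $A/JA=K[X]$ is $1$-subperfect. However, the height one prime $(X,Y)A$ annihilates the non-zero element $Y$, so it survives in $Q(A)$. Thus $A$ is not even subperfect.
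\end{example}

\end{document}
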